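\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\be}{\mathbf e}
\newcommand{\Th}{\Theta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\HD}{HypDim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

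\title[A criterion for the failure of Ruelle's property]{A criterion for the failure of Ruelle's property for entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 37F10; Secondary 30D05, 37F35.}

\begin{abstract}
Mayer and Zdunik found a family $\la F$ of hyperbolic entire functions whose hyperbolic dimension is not analytic in $\la$. We characterize the affine equivalence classes of Eremenko--Lyubich functions in which this happens. They are the classes that contain a hyperbolic function of hyperbolic dimension less than two whose Poincar\'e series converges at its critical exponent. We also give examples with two singular values and order $1/2$ in which the transition has any prescribed order, from a corner to a $C^\infty$ junction.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ruelle \cite{Ru82}, the Hausdorff dimension of the Julia set is real analytic on every analytic family of hyperbolic rational maps. Bishop \cite{Bi06} named this conclusion Ruelle's property. For transcendental entire functions the Julia set often has dimension two for all parameters \cite{Mc87}. One studies instead the \emph{hyperbolic dimension} $\HD(f)$, the supremum of the Hausdorff dimensions of the compact invariant sets on which $f$ is expanding. Urba\'nski and Zdunik \cite{UZ04} proved its analyticity for hyperbolic exponential maps, and this was extended to many other families in \cite{MU08,SU14,MU20}. These extensions impose conditions on the growth of the derivative or on the geometry of the tracts.

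Mayer and Zdunik \cite{MZ} showed that some condition is needed. They constructed a function $F$ of finite order in the Eremenko--Lyubich class $\cB$ such that the maps $\la F$, $0<\la\le1$, are of disjoint type, while $\HD(\la F)$ is not analytic in $\la$. The tract of $F$ is bounded by a modified snowflake, tuned to do two things. It makes the transfer operator converge at its transition parameter, so that the dimension is constant for small $\la$. It also makes the pressure positive at $\la=1$. Counterexamples for infinitely generated quasifuchsian groups were known earlier \cite{AZ94,Bi06}.

We turn this example into a necessary and sufficient condition, valid in the whole class $\cB$. Let $[F]$ be the set of all functions $A\circ F\circ B$ with $A,B$ non-constant affine maps, and put
\begin{equation}\label{theta}
\Th(F)=\inf\{\HD(f)\;:\;f\in[F]\text{ is hyperbolic}\}.
\end{equation}
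The \emph{Poincar\'e series} of a hyperbolic function $f$ is
$$\sum_{n\ge0}\ \sum_{f^n(z)=w}|(f^n)^*(z)|^{-t},$$
where $w$ is a point of the Julia set and $*$ denotes the derivative in the spherical metric. Its exponent of convergence is $\HD(f)$. As for Kleinian groups, we say that $f$ is of \emph{convergence type} if the series converges at this exponent. (In \cite{MZ} the term refers to the transfer operator.) A \emph{stable family} is a holomorphic family of hyperbolic functions whose Julia sets move holomorphically; see Definition \ref{stable}.

\begin{thm}\label{main}
For every $F\in\cB$ the following are equivalent.
\begin{enumerate}
\item There is $G\in[F]$ such that $\la G$ is of disjoint type for $0<|\la|\le1$ and $\la\mapsto\HD(\la G)$ is not analytic on $(0,1]$.
\item There are a stable family $(f_\la)$ and a parameter $\la_0$ with $f_{\la_0}\in[F]$ such that $\HD(f_\la)$ is not real analytic at $\la_0$.
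\item $[F]$ contains a hyperbolic function $f$ of convergence type with $\HD(f)<2$.
\item $\Th(F)<2$ and the infimum in \eqref{theta} is attained.
\end{enumerate}
If these conditions hold, then $\HD(\la G)=\Th(F)$ for every $G\in[F]$ and all small $\la\ne0$. Moreover, in {\rm(1)} one can have $\HD(G)$ as close to $2$ as desired.
\end{thm}

Nothing is assumed about the order of $F$ or about the number and shape of its tracts. The implication (3)$\Rightarrow$(1) shows that the second half of the construction in \cite{MZ} can always be replaced by an affine change of $F$. (We do not claim that $G=F$ works.) The implication (2)$\Rightarrow$(1) shows that every failure of Ruelle's property in a stable family forces a failure of the Mayer--Zdunik kind. In the positive direction, $\HD(f)>1$ for all $f\in\cB$ \cite{BKZ09}, so analyticity holds whenever $\Th(F)=1$. This covers, for instance, the functions studied in \cite{BCW}.

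The second result shows that the failure occurs in the smallest possible setting and with every possible strength.

\begin{thm}\label{examples}
Let $1<\Th<2$ and $1\le\alpha\le\infty$. There exist an entire function $G$ of order $1/2$ with exactly two singular values, and $\la_0\in(0,1)$, with the following properties. The maps $\la G$, $0<|\la|\le1$, are of disjoint type. The function $d(\la)=\HD(\la G)$ equals $\Th$ on $(0,\la_0]$, it is analytic and larger than $\Th$ on $(\la_0,1]$, and
$$\lim_{\la\downarrow\la_0}\frac{\log(d(\la)-\Th)}{\log(\la-\la_0)}=\alpha .$$
For $\alpha=1$ the function $d$ is not differentiable at $\la_0$. For $\alpha=\infty$ it is $C^\infty$ on $(0,1]$ but not analytic.
\end{thm}

Each of these ranges is optimal. Functions in $\cB$ have order at least $1/2$. A function with one singular value belongs to $[e^z]$, where Ruelle's property holds. The values $\Th=1$ and $\Th=2$ are excluded by \cite{BKZ09} and Corollary \ref{analytic}. Finally, $d$ is locally Lipschitz by Astala's theorem \cite{As94}, so $\alpha<1$ is impossible.

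The proof of Theorem \ref{main} has three parts. In Section \ref{s:weights} we show that $\HD(\la G)\le\HD(f)$ for any hyperbolic $f\in[G]$ and all small $\la$. In Section \ref{s:operator} we prove analyticity wherever the dimension exceeds $\Th$. This follows the perturbative method of \cite{UZ04,MU08}, with their growth conditions replaced by a weight built from a Poincar\'e series. In Section \ref{s:two} we show that every class $[F]$ contains disjoint type functions of dimension close to $2$. The parabolic mechanism used there goes back to Shishikura \cite{Sh98}; the version with many petals is found, for rational maps, in \cite{Mc00,HS01}.

Theorem \ref{examples} is proved in Sections \ref{s:trees} and \ref{s:proof2} by attaching finite trees to the tree of $\cos\sqrt z$. Prescribing an entire function by a tree is a classical idea; see \cite{Bi15}. Polynomial Julia sets were used to shape tracts, by means of Poincar\'e functions, in \cite{DR20,MU20}.

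\section{Preliminaries}

We write $\D(z,r)$ for an open disk, $\D_r=\D(0,r)$, and $d(f)=\HD(f)$. The notation $a\preceq b$ means $a\le Cb$, and $a\asymp b$ means $a\preceq b\preceq a$. The positive constants $c,C$ may change from line to line.

\subsection{Hyperbolic functions}
The singular set $S(f)$ is the closure of the set of critical and finite asymptotic values. The class $\cB$ consists of the transcendental entire functions with $S(f)$ bounded. A \emph{trap} for $f$ is a finite union $K$ of disjoint closed Jordan domains such that
$$S(f)\cup f(K)\subset\Int K.$$
The function is \emph{hyperbolic} if it has a trap. It is of \emph{disjoint type} if it has a connected trap, or equivalently if $S(f)$ is a compact subset of the immediate basin of one attracting fixed point. For $F\in\cB$ and small $\la\neq0$, the disk $\ov\D_1$ is a trap for $\la F$. We call $f$ \emph{normalized} if $0\in\Int K$. This can be arranged by conjugating with a translation.

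\begin{dfn}\label{stable}
A holomorphic family $(f_\la)$ over a complex manifold is \emph{stable} if every parameter $\la_0$ has a neighborhood on which the functions $f_\la$ have a common trap, and on which there is a holomorphic motion $h_\la:J(f_{\la_0})\to J(f_\la)$, onto and based at $\la_0$, with $h_\la\circ f_{\la_0}=f_\la\circ h_\la$.
\end{dfn}

A family $\la G$ is stable on the open set of parameters for which it is of disjoint type \cite[Section 3]{Re09}.

\subsection{Distortion}
We use the cylindrical metric $|dz|/|z|$, its distance $\dist_1$, and the derivative $|f'(z)|_1=|zf'(z)/f(z)|$.

Let $f$ be hyperbolic and normalized, and let $w$ be at cylindrical distance at least $\delta$ from $K$. For every branch $\psi$ of $f^{-n}$ near $w$, the map $\log\psi\circ\exp$ is univalent on a disk of definite size about $\log w$. Its image contains no vertical segment of length $2\pi$. Koebe's theorems give, for $w'$ near $w$,
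\begin{equation}\label{koebe}
|\psi'(w)|_1\le C,\qquad \big|\log|\psi'(w)|_1-\log|\psi'(w')|_1\big|\le C\dist_1(w,w'),
\end{equation}
where $C$ depends only on $\delta$. Suppose that $w,w'$ lie in a fixed compact subset of $\C\setminus K$, or are large and of comparable modulus. Lifting a path from $w$ to $w'$ then pairs their $n$-th preimages so that $|z|\asymp|z'|$ and $|(f^n)'(z)|_1\asymp|(f^n)'(z')|_1$, uniformly in $n$. We refer to this as \emph{bounded distortion}. By \cite{RS99} there is $\theta>1$ such that
\begin{equation}\label{expand}
|(f^n)'(z)|_1\succeq\theta^n\quad\text{for } z\in J(f).
\end{equation}

Now let $F\in\cB$ be arbitrary. On a sufficiently remote right half-plane, the holomorphic solutions $\Psi$ of $F\circ\Psi=\exp$ are univalent, and
\begin{equation}\label{EL}
|F'(z)|_1\succeq\log|F(z)|\quad\text{when $|F(z)|$ is large};
\end{equation}
see \cite{EL92}. For a fixed $\Psi$ and $\zeta=x+iy$ with $x$ large and $|y|\le2\pi$, Koebe's theorem and \eqref{EL} give
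\begin{equation}\label{half}
|\Psi(\zeta)|\preceq x^2,\qquad x^{-5}\preceq|\Psi'(\zeta)/\Psi(\zeta)|\preceq x^{-1}.
\end{equation}

\subsection{Pressure and Bowen's formula}
Put
$$\cL_{t,f}\,g(w)=\sum_{f(z)=w}|f'(z)|_1^{-t}g(z)\qquad\text{and}\qquad\be_t(z)=|z|^{-t}.$$
For normalized hyperbolic $f$ and fixed $w$, the $n$-th term of the Poincar\'e series is comparable to $\cL^n_{t,f}\be_t(w)$. We therefore identify that series with
$$\Sigma_t(w)=\sum_{n\ge0}\cL_{t,f}^n\be_t(w).$$
By bounded distortion, any $w\notin K$ may be used here and in the next statement.

\begin{thm}[{\cite[Theorem B]{BKZ12}}]\label{bowen}
For hyperbolic $f$ and $t>0$ the pressure
$$P(f,t)=\lim_{n\to\infty}\frac1n\log\cL^n_{t,f}\be_t(w)\in(-\infty,\infty]$$
exists and does not depend on $w$. It is convex in $t$, positive for $t<d(f)$ and negative for $t>d(f)$.
\end{thm}

When $P(f,t)$ is finite, \eqref{expand} gives
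\begin{equation}\label{slope}
P(f,t+s)\le P(f,t)-s\log\theta\quad\text{for } s>0.
\end{equation}

\section{Weights and small parameters}\label{s:weights}

For general $F\in\cB$ the operator $\cL_{t,F}$ need not act on bounded functions, so we introduce weights.

\begin{dfn}
A \emph{weight} is a positive function $u$, defined near infinity, such that $u(z)\asymp u(z')$ whenever $\frac12\le|z/z'|\le2$. It is a \emph{$t$--weight} for $F$ if $\cL_{t,F}u(w)=o(u(w))$ as $w\to\infty$.
\end{dfn}

A weight lies between two powers of $|z|$. By interpolating the values $u(2^j)$ we can replace it with a comparable function that is defined on $\C$, is constant near $0$, and has a logarithm that is Lipschitz for $\dist_1$. Affine changes of $F$ alter large points and their cylindrical derivatives by bounded factors. Hence the conditions $\cL_{t,F}u=o(u)$ and $\cL_{t,F}u=O(u)$ at infinity depend only on $[F]$.

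\begin{lem}\label{weights}
Let $F\in\cB$.
\begin{enumerate}
\item If $u$ is a weight and $\cL_{t,F}u=O(u)$, then $u(w)\succeq(\log|w|)^{-C}$.
\item $F$ has a $t$--weight for every $t>\Th(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w=e^\zeta$ with $|\im\zeta|\le\pi$. Then $u(w)\succeq|\Psi'/\Psi|^t(\zeta)\,u(\Psi(\zeta))$, and (1) follows from \eqref{half} and $u(z)\succeq|z|^{-C}$.

For (2), take a normalized hyperbolic $f\in[F]$ with $d(f)<t'<t$. Its Poincar\'e series $u=\Sigma_{t'}$ is a weight by bounded distortion, and $\cL_{t',f}u\le u$. By \eqref{EL}, $\cL_{t,f}u=o(u)$.
\end{proof}

\begin{prop}\label{small}
Let $f$ be hyperbolic and $G\in[f]$. For all sufficiently small $\la\ne0$, the Poincar\'e series of $\la G$ converges at $t=d(f)$. In particular $d(\la G)\le d(f)$.
\end{prop}

\begin{proof}
Normalize $f$ and choose $R$ with $K\subset\D_{R/2}$. For $d(f)<t\le3$ put $v=\Sigma_t/\Sigma_t(R)$, so that $\cL_{t,f}v\le v$. Recall that $d(f)>1$. All constants below are independent of $t$. The idea is that $v$ decreases in the radial direction much faster than it oscillates on circles.

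On $\{\re\zeta>\log(R/2)\}$ we have
$$v(e^\zeta)=\sum_j|H_j(\zeta)|^2=\|H(\zeta)\|^2,\qquad H_j=\Sigma_t(R)^{-1/2}\big((1/\Psi_j)'\big)^{t/2},$$
where $\Psi_j$ runs over the solutions of $f^n\circ\Psi_j=\exp$, $n\ge0$. Thus $H$ is holomorphic with values in $\ell^2$. Each $1/\Psi_j$ is bounded, so each $H_j$ is bounded on $\{\re\zeta\ge\log R\}$. By bounded distortion $v\preceq1$ on $|w|=R$, and the maximum principle applies to the partial sums. Using bounded distortion also for the lower bound, we get
\begin{equation}\label{vbounds}
|w|^{-C}\preceq v(w)\preceq1\quad\text{for }|w|\ge R.
\end{equation}

Let $m(x)$ be the mean of $v$ over the circle $|w|=e^x$. The function
$$y\mapsto\sum_jH_j(x+iy)\,\ov{H_j(x+i\bar y)}$$
is holomorphic and uniformly bounded in the strip $|\im y|<x-\log R$. For real $y$ it equals $v(e^{x+iy})$, so it is $2\pi$--periodic. Its $k$-th Fourier coefficient is therefore $O((Re^{-x})^{|k|})$, and
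\begin{equation}\label{angular}
|v(w)-m(\log|w|)|\preceq1/|w|\quad\text{for large }|w|.
\end{equation}

Next, $m''(x)=\frac2\pi\int_0^{2\pi}\|H'(x+iy)\|^2dy$. So $m$ is convex and bounded, and $-m'(x)=\int_x^\infty m''$. Fix one solution $\Psi$ of $f\circ\Psi=\exp$. Let $H_*$ consist of those coordinates of $H$ for which $n\ge1$ and $f^{n-1}\circ\Psi_j=\Psi$. Then $\|H_*\|^2=|\Psi'/\Psi|^t\,v\circ\Psi$. By \eqref{half} and \eqref{vbounds},
$$x^{-C}\preceq\|H_*(x+iy)\|^2\preceq x^{-1}\quad\text{for large $x$ and }0\le y\le2\pi.$$
Hence there is a constant $A$ such that $\|H_*(x^A+iy)\|\le\frac12\|H_*(x+iy)\|$ for large $x$. The Cauchy--Schwarz inequality gives $\int_x^{x^A}\|H'(s+iy)\|^2ds\succeq x^{-C-A}$. With a new constant $C$, we conclude that
\begin{equation}\label{radial}
m(x)-m(x+\log2)\succeq x^{-C}\quad\text{for large }x.
\end{equation}

As $\la\to0$, the map $\la G$ is affinely conjugate to $g=af+b$ with $a\to0$ and $b$ bounded. Let $|a|\le1/4$, let $|w|=e^x$ be large, and put $w'=(w-b)/a$. Then $|w'|\ge2|w|$, and \eqref{vbounds}--\eqref{radial} give
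$$\cL_{t,g}v(w)=\Big|\frac w{w-b}\Big|^t\cL_{t,f}v(w')\le m(x+\log2)+\frac C{|w|}\le v(w)-cx^{-C}+\frac{C}{|w|}.$$
So there is $R_1>2\sup|b|$, independent of $a$ and $t$, such that $\cL_{t,g}v+\be_t\le v$ on $|w|>R_1$. For small $a$ the disk $\ov\D_{R_1}$ is a trap for $g$. Iterating the inequality yields $\sum_n\cL^n_{t,g}\be_t\le v\preceq1$ on $|w|>R_1$. Now let $t\downarrow d(f)$ and apply Fatou's lemma.
\end{proof}

Together with \eqref{theta}, this shows that $\Th(F)=\lim_{\la\to0}d(\la F)$.

\section{The transfer operator of a stable family}\label{s:operator}

Let $(f_\la)$ be a stable family. We work in a small ball about one parameter, which we call $0$, and we assume that the common trap contains the origin in its interior. Put $f=f_0$, $J=J(f)$ and
$$\ph_{\la,n}(z)=\log|(f_\la^n)'(h_\la z)|_1,\qquad\ph_\la=\ph_{\la,1}\qquad(z\in J).$$

\begin{lem}\label{potential}
After shrinking the ball, the following hold for some $\delta>0$.
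\begin{enumerate}
\item $\ph_{\la,n}\ge\frac n2\log\theta-C$ and $|h_\la z|\succeq|z|^{1/2}$.
\item If $w,w'\in J$, $\dist_1(w,w')\le\delta$, and $z,z'$ are their images under one local branch of $f^{-n}$, then
$$\dist_1(h_\la w,h_\la w')+|\ph_{\la,n}(z)-\ph_{\la,n}(z')|\preceq\dist_1(w,w')^{1/2}.$$
\item $\ph_\la(z)$ extends holomorphically to complex values of the real coordinates of $\la$. The extension satisfies $|\ph_\la-\ph_0|\preceq|\la|(\ph_0+C)$, as well as the estimate for $\ph_{\la,1}$ in {\rm(2)}. If $\ph_\la-\ph_0$ is uniformly bounded, then so is its extension.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $\ph_{\la,n}(z)$ and $\log|h_\la z|$ are pluriharmonic in $\la$. They are uniformly bounded below, the former by \eqref{koebe}. Harnack's inequality and \eqref{expand} give (1).

For $w\ne w'$ the function $q(\la)=h_\la w'/h_\la w-1$ omits $0$ and $-1$. By Schottky's theorem $|q|<C$ on a smaller ball. Harnack's inequality for $\log(C/|q|)$ then gives $|q(\la)|\preceq|q(0)|^{1/2}$ on a still smaller one. By continuity in $\la$, the points $h_\la z,h_\la z'$ are the images of $h_\la w,h_\la w'$ under one local branch of $f_\la^{-n}$. So (2) follows from \eqref{koebe}.

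Finally, write $\ph_\la-\ph_0=\re\Delta_\la$ with $\Delta_\la(z)$ holomorphic in $\la$ and $\Delta_0=0$. The extension is $\ph_0+\frac12(\Delta_\la+\ov{\Delta_{\bar\la'}})$, where $\la'$ replaces $\bar\la$. The estimates follow from the Borel--Carath\'eodory inequality, applied to $-\Delta_\la(z)$ and to $\Delta_\la(z)-\Delta_\la(z')$.
\end{proof}

Fix a $t_0$--weight $u$ for $f$. By bounded distortion, $\cL_{t_0,f}u\preceq u$ on all of $J$. Let $\cE$ be the Banach space of functions on $J$ with finite norm
$$\|g\|=\|g\|_0+\sup_{0<\dist_1(w,w')\le1}\frac{|g(w)-g(w')|}{u(w)\dist_1(w,w')^{1/2}},\qquad\|g\|_0=\sup_J\frac{|g|}u.$$
Put
$$\cM_{\la,t}\,g(w)=\sum_{f(z)=w}e^{-t\ph_\la(z)}g(z).$$
On any bounded set of complex parameters for which
\begin{equation}\label{dominate}
|e^{-t\ph_\la}|\preceq e^{-t_0\ph_0},
\end{equation}
these operators are uniformly bounded on $\cE$, by Lemma \ref{potential}. Since each $\cM_{\la,t}g(w)$ is holomorphic in the parameters, the operators depend holomorphically on them in the interior of such a set. By Lemma \ref{potential}(3), condition \eqref{dominate} holds near $(0,t_1)$ whenever $t_1>t_0$.

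\begin{prop}\label{spectral}
Let $(\la,t)$ be a real parameter satisfying \eqref{dominate}. Then $r=e^{P(f_\la,t)}$ is the spectral radius of $\cM=\cM_{\la,t}$ on $\cE$, and it is an isolated, algebraically simple eigenvalue. It has a positive eigenfunction $\eta$ and a positive eigenfunctional $\nu$. If $r=1$, the Poincar\'e series of $f_\la$ diverges at $t$.
\end{prop}

\begin{proof}
Put $\be=\be_t\circ h_\la$. It belongs to $\cE$ by Lemmas \ref{weights}(1) and \ref{potential}, and $\cM^n\be=(\cL^n_{t,f_\la}\be_t)\circ h_\la$.

Let $\chi$ be the indicator function of $J\cap\ov\D_R$, and put $A=\chi\cM$ and $B=(1-\chi)\cM$. Given $\ep>0$, we have $\|B\|_0\le\ep$ for large $R$, because $\cM u=o(u)$. Moreover $\|A\cM^jA\|_0\preceq\sup\chi\cM^{j+1}\be$, and the right side has exponential growth rate $r$ by bounded distortion. Expand $(A+B)^n$ according to the first and last occurrence of $A$. This gives $\limsup\|\cM^n\|_0^{1/n}\le\max(r,\ep)$. As $\ep$ is arbitrary and $\be\in\cE$, we get $\|\cM^n\|_0^{1/n}\to r$.

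Lemma \ref{potential}(2) and \eqref{expand} give
$$\|\cM^ng\|\preceq\|\cM^n\|_0\big(\theta^{-n/2}\|g\|+\|g\|_0\big).$$
By the Arzel\`a--Ascoli theorem and $\cM u=o(u)$, the image under $\cM$ of the unit ball of $\cE$ is precompact for $\|\cdot\|_0$. So the spectral radius is $r$, and by Hennion's theorem \cite{He93} the essential spectral radius is at most $r\theta^{-1/2}<r$.

The series $(\zeta-\cM)^{-1}\be(w)=\sum_n\zeta^{-n-1}\cM^n\be(w)$ has positive coefficients, with growth rate $r$. By Pringsheim's theorem it is singular at $\zeta=r$, and the singularity must be a pole. This proves the last assertion. The leading Laurent coefficient of $(\zeta-\cM)^{-1}\be$ at $r$ is an eigenfunction $\eta\ge0$. If $\eta$ vanished at a point, it would vanish on the backward orbit of that point, which is dense in $J$. So $\eta>0$.

We claim that a real $g\in\cE$ with $\cM g\ge rg$ is a multiple of $\eta$. Choose $R$ with $\|B\|_0<r$. Subtracting a multiple of $\eta$, we may assume that the maximum of $g$ on $J\cap\ov\D_R$ is $0$. Then $rg^+\le Bg^+$, so $g\le0$ on $J$. At a zero of $g$ we have $0\ge\cM g\ge rg=0$. So $g$ vanishes on the backward orbit of that zero, and hence everywhere.

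The claim excludes further eigenfunctions and also solutions of $\cM g=rg+\eta$. Thus $r$ is simple. The residue of the resolvent at $r$ is $g\mapsto\nu(g)\eta$, and $\nu$ is positive because the resolvent is positive for $\zeta>r$.
\end{proof}

A simple isolated eigenvalue has a unique continuation under small perturbations of the operator. For real parameters satisfying \eqref{dominate}, this continuation is $e^{P(f_\la,t)}$. Indeed, that number is an eigenvalue of maximal modulus, and the spectral radius is upper semicontinuous.

\begin{cor}\label{analytic}
If $d(f_0)>\Th(f_0)$, then $d(f_\la)$ is real analytic near $0$ and $f_0$ is not of convergence type. If $d(f_0)=2$, then $d(f_\la)=2$ near $0$.
\end{cor}

\begin{proof}
In the first case, Lemma \ref{weights} provides a $t_0$--weight with $t_0<d(f_0)$. Then $P(f_\la,t)$ is real analytic near $(0,d(f_0))$. It vanishes at this point by Theorem \ref{bowen}, and its $t$--derivative is negative by \eqref{slope}. Apply the implicit function theorem, Theorem \ref{bowen} and the last assertion of Proposition \ref{spectral}.

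In the second case, $h_\la$ extends to a quasiconformal map of the plane \cite{Sl91}. It sends compact invariant subsets of $J$ to compact invariant subsets of $J(f_\la)$, which are expanding by \eqref{expand}. By \cite{As94}, if the dimensions of a sequence of sets tend to $2$, then so do those of their images.
\end{proof}

\section{Disjoint type functions with dimension close to two}\label{s:two}

Let $E_\rho(z)=\rho(e^z-1)$. The following lemma is proved in the Appendix.

\begin{lem}\label{exponential}
For every $t<2$ there exist $\rho$ with $0<|\rho|<1$, a closed disk $D$, and finitely many inverse branches $\phi_i$ of iterates of $E_\rho$, defined near $D$, such that the sets $\phi_i(D)$ are disjoint subsets of $\Int D$ and $\sum_i\min_D|\phi_i'|^t>1$.
\end{lem}

The limit set of such a system has dimension greater than $t$ (see \cite{PU10}), and its forward orbit is a compact expanding set. The system persists under small perturbations of $E_\rho$ in the locally uniform topology.

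\begin{prop}\label{two}
Let $F\in\cB$ and $t<2$. There is $G\in[F]$ with $d(G)>t$ such that, for $0<|\la|\le1$, the map $\la G$ is of disjoint type with attracting fixed point $0$.
\end{prop}

\begin{proof}
Let $F\circ\Psi=\exp$ on a right half-plane, and put
$$G_x(z)=e^{-x}F\big(\Psi(x)+\Psi'(x)z\big)-1.$$
Then $G_x(0)=0$ and $G_x'(0)=1$. As $x\to+\infty$, Koebe's theorem gives $(\Psi(x+\zeta)-\Psi(x))/\Psi'(x)\to\zeta$ locally uniformly. Hence $G_x(z)\to e^z-1$ locally uniformly. At the same time, $S(G_x)=e^{-x}S(F)-1$ shrinks to the point $-1$.

Take $\rho$ from Lemma \ref{exponential}. Then $d(\rho G_x)>t$ for large $x$. For $0<|\rho'|\le|\rho|$, the immediate basin of $0$ for $E_{\rho'}$ contains the unique singular value $-\rho'$. So it contains a compact connected neighborhood of $\{0,-\rho'\}$, and this set stays in the basin under small perturbations. For $\rho'$ near $0$ the closed unit disk serves for all large $x$. By compactness of $\{|\rho'|\le|\rho|\}$, there is one large $x$ such that $S(\rho'G_x)$ lies in the immediate basin of $0$ for all these $\rho'$. Take $G=\rho G_x$.
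\end{proof}

\section{Proof of Theorem \ref{main}}

Since $\la G$ is a stable family, (1) implies (2). If (2) holds, Corollary \ref{analytic} gives $d(f_{\la_0})=\Th(F)<2$, which is (4). The same corollary, applied to a constant family, shows that (3) implies (4).

Assume (4), and let $f\in[F]$ be hyperbolic with $d(f)=\Th(F)$. By Proposition \ref{small}, for every $G\in[F]$ and all small $\la\neq0$ the Poincar\'e series of $\la G$ converges at $\Th(F)$. So $d(\la G)=\Th(F)$ and $\la G$ is of convergence type. This proves (3). Now take $G$ from Proposition \ref{two}, with any $t\in(\Th(F),2)$. Then $d(\la G)$ is constant for small $\la$ but not on $(0,1]$. This proves (1) and the two additional assertions.\qed

\section{Entire functions with attached trees}\label{s:trees}

In this section we construct the functions needed for Theorem \ref{examples}.

\begin{prop}\label{graft}
Let $1<\Th<2$ and $4^{-k}\le\mu_k\le1$. There is an entire function $F$ of order $1/2$ with $S(F)=\{-1,1\}$ and with the following property. For large $|w|=e^x$, the set $F^{-1}(w)$ is a disjoint union of sets $Z_0(w)$ and $Z_k(w)$, $k\ge k_0$, such that:
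\begin{enumerate}
\item $Z_0(w)=\{z_j\}$, where $j$ runs over a set of integers that includes all $|j|\le x$, and $|z_j|\asymp(x+|j|)^2$, $|F'(z_j)|_1\asymp x+|j|$.
\item $\log|z|\asymp\log|F'(z)|_1\asymp2^k$ for $z\in Z_k(w)$.
\item $\sum_{z\in Z_k(w)}|F'(z)|_1^{-\Th}\preceq x^{1-\Th}\,2^{k(\Th-1)}\mu_k$. For fixed $w$ and large $k$, this sum is also $\succeq2^{k(\Th-1)}\mu_k$.
\end{enumerate}
\end{prop}

\subsection{The trees}
By \cite{Sh98}, some point of the boundary of the Mandelbrot set gives a polynomial of hyperbolic dimension $2$. Expanding sets persist with nearly the same dimension, and every such boundary point is a limit of parameters with periodic critical point. So there is $Q(\xi)=\xi^2+c$ with a critical cycle $\cO$ and $\dim J(Q)>\Th$. The pressure $\sigma$ of $Q$ at $\Th$ is positive. The thermodynamic formalism of expanding maps \cite{PU10} and Koebe's theorem give
\begin{equation}\label{poly}
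\sum_{Q^m(\xi')=\xi}|(Q^m)'(\xi')|^{-\Th}\asymp e^{\sigma m},
\end{equation}
uniformly for $\xi$ in compact subsets of $\C\setminus\cO$. For large $m$, the same holds with $\xi'$ restricted to a given open disk meeting $J(Q)$.

The points of $\cO$ are algebraic numbers. By Belyi's lemma \cite{Be79}, there is a non-constant polynomial $B$ that maps $\cO$ and all its own critical points into $\{-1,1\}$. After composing $B$ with a Chebyshev polynomial, we can choose $v\in B^{-1}(1)\setminus\cO$. The polynomial $B_n=B\circ Q^n$ has degree $N_n=2^nN_0$ and critical values in $\{-1,1\}$. So $T_n=B_n^{-1}([-1,1])$ is a tree.

Let $\cR$ be the external ray of $Q$ of angle $0$. It lands at a repelling fixed point $\beta$. Join $v$ to infinity by an arc $\gamma_0$ that meets $T_0$ only at $v$ and eventually follows $\cR$. It avoids $\cO$. Let $\gamma_n$ be its lift under $Q^n$ that eventually follows $\cR$. The lifts of the initial part of $\gamma_0$ shrink to $\beta$. So $\gamma_n$ lies in any given neighborhood of $\ov\cR$ for large $n$.

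Let $\HH$ be the upper half-plane. There are coverings $b_n:\HH\to\C\setminus T_n$ of period $2\pi N_n$ with $B_n\circ b_n=\cos$. They extend continuously to $\R$, and $b_n$ traces the contour of $T_n$ once on $[0,2\pi N_n]$. We choose $b_0$ so that a lift $\Gamma$ of $\gamma_0$ starts at $0$. We then choose $b_n$ so that $Q\circ b_n=b_{n-1}$ and $b_n(\Gamma)=\gamma_n$. The real part is bounded on $\Gamma$, because $\cR$ has a limiting direction at infinity. The strip $\Omega_n$ between $\Gamma$ and $\Gamma+2\pi N_n$ is mapped conformally onto $\C\setminus(T_n\cup\gamma_n)$. If $g_Q$ is the Green function of $Q$, then $\log^+|B|=N_0g_Q+O(1)$. Therefore
\begin{equation}\label{green}
\im\zeta=N_n\,g_Q(b_n(\zeta))+O(1).
\end{equation}

\subsection{The entire function}
Put $\ell_k=2\pi N_{2^k}$. For $k\ge k_0$, with $k_0$ large, choose $R_k\in2\pi\mathbb N$ such that $\ep_k=\ell_k/R_k$ satisfies
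\begin{equation}\label{tuning}
\ep_k^\Th\,e^{\sigma2^k}\asymp2^{k(\Th-1)}\mu_k.
\end{equation}
Then $\log\ell_k$, $\log R_k$ and $\log(1/\ep_k)$ are all comparable to $2^k$, and $R_{k+1}/R_k\to\infty$. Let $I_k=[R_k,R_k+\ell_k]$. Let $c_k$ be its midpoint, and put $D_k=\D(c_k,\ell_k)$ and $D_k'=\D(c_k,2\ell_k)$.

We glue the boundary of $\ov\HH$ to itself. Outside the interiors of the intervals $\pm I_k$, identify $s$ with $-s$. On each of the intervals $I_k$ and $-I_k$, identify the points at distances $s,s'$ from the left end whenever $b_{2^k}(s)=b_{2^k}(s')$. The quotient $Y$ is a topological plane. The image of $\R$ in it is a ray to which two copies of each $T_{2^k}$ are attached.

The cosine descends to a branched covering $F:Y\to\C$, ramified exactly over $\pm1$. This makes $Y$ a Riemann surface. Let $\Pi:\ov\HH\to Y$ be the quotient map, extended by $\Pi(-\zeta)=\Pi(\zeta)$. Off the slits $\pm I_k$ it is a univalent function of $\zeta^2$, and $F\circ\Pi=\cos$.

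Uniformize the Jordan domain bounded by $\Pi(\partial D_k')$. In this coordinate $\Pi$ is univalent on the annulus $\ell_k/2<|\zeta-c_k|<2\ell_k$. By Koebe's theorem its restriction to $\partial D_k$ is uniformly quasisymmetric, so it extends to $D_k$ with uniformly bounded dilatation. We obtain a quasiconformal homeomorphism $\Phi:\C\to Y$ with $\Phi(\zeta^2)=\Pi(\zeta)$ outside the disks $\pm D_k$. Hence $Y=\C$, and $F$ is entire with $S(F)=\{-1,1\}$.

Since $\sum\ep_k^2<\infty$, the dilatation of $\Phi$ is supported on a set of finite cylindrical area. By the Teichm\"uller--Wittich--Belinskii theorem \cite[Chapter V]{LV73}, we can normalize $\Phi(0)=0$ and $\Phi(z)\sim z$ at infinity. We have $F(\Phi(z))=\cos\sqrt z$ outside the images of the disks $D_k$. Inside these images, $|F\circ\Phi|\le e^{\ell_k}$ by the maximum principle. So $F$ has order $1/2$.

We claim that, for $|\zeta|\ge1$ outside the disks $\pm D_k'$,
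\begin{equation}\label{outside}
|\Pi(\zeta)|\asymp|\zeta|^2\quad\text{and}\quad|\Pi'(\zeta)|\asymp|\zeta|.
\end{equation}
Outside the disks $\D(\pm c_k,c_k/4)$ this follows from quasisymmetry and Koebe's theorem. Put $a_k=\Phi(c_k^2)$. In the annulus $\ell_k<|\zeta-c_k|<c_k/2$, the function $(\Pi(\zeta)-a_k)/(\zeta-c_k)$ has a single-valued logarithm. So the logarithm of its modulus has the same mean on all concentric circles. By quasisymmetry it has bounded oscillation on each of them. Comparing with the outer circle, we get
\begin{equation}\label{annulus}
|\Pi(\zeta)-a_k|\asymp R_k|\zeta-c_k|
\end{equation}
throughout the annulus. Quasisymmetry and Koebe's theorem now give \eqref{outside}.

Let $|w|=e^x$ be large. Its preimages are the points $z=\Pi(\zeta)$ with $\zeta\in\zeta_w+2\pi\Z$, where $\im\zeta_w=x+O(1)$ and $|\re\zeta_w|\le\pi$. At these points $|F'(z)|_1\asymp|\Pi(\zeta)/\Pi'(\zeta)|$. Let $Z_k(w)$ consist of the preimages with $\zeta\in\pm D_k'$, and let $Z_0(w)$ consist of the others. If $Z_k(w)\neq\emptyset$, then $x\preceq\ell_k=o(R_k)$. Together with \eqref{outside}, this proves (1).

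\subsection{The sums over the trees}
The disks $D_k'$ and $-D_k'$ are treated in the same way, so we consider the first. Put $n=2^k$ and
$$\phi(\zeta)=\frac{\Pi(\zeta+R_k)-a_k}{R_k\ell_k}.$$
The slit is now $[0,\ell_k]$. By \eqref{annulus}, $\phi$ is bounded on $\{|\zeta|\le A\ell_k\}$ for each fixed $A$, uniformly for large $k$. By \eqref{outside}, $|\phi'|\asymp1/\ell_k$ at $\ell_k/2+2i\ell_k$. At the points $\zeta$ corresponding to $Z_k(w)$ we have
$$|F'(z)|_1^{-1}\asymp\ep_k|\phi'(\zeta)|,\qquad\ell_k^{-C}\preceq|\phi'(\zeta)|\preceq1/x,$$
by Koebe's theorem in $\HH$ and Cauchy's estimate. This proves (2). In view of \eqref{tuning}, assertion (3) reduces to
\begin{equation}\label{goal}
\sum_\zeta|\phi'(\zeta)|^\Th\preceq x^{1-\Th}e^{\sigma n},
\end{equation}
together with the lower bound $\succeq e^{\sigma n}$ for fixed $w$.

The points outside $\Omega_n$ have $\re\zeta\le C$ or $\re\zeta\ge\ell_k-C$. Cauchy's estimate gives $|\phi'(\zeta)|\preceq1/\dist(\zeta,[0,\ell_k])$, so these points contribute $O(x^{1-\Th})$.

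On $\Omega_n$ we can write $\phi=\tau\circ b_n$. By the definition of the gluing, $\tau$ extends across the tree to a univalent function on $\C\setminus\gamma_n$. By \eqref{green}, it is bounded on bounded sets, uniformly in $k$.

Choose $\delta$ such that $Q$ is injective on $\D(\beta,\delta)$. Choose $\delta'<\delta/2$ such that $3\delta'$ is smaller than both $\dist(J(Q),\cO)$ and $\dist(J(Q)\setminus\D(\beta,\delta/2),\ov\cR)$. By \eqref{green} there is $j_1$ with $2^{j_1}\asymp x$ such that, for $j\ge j_1$, the set $B_j^{-1}(w)$ is within $\delta'$ of $J(Q)$ and $\gamma_j$ is within $\delta'$ of $\ov\cR$.

Let $\Xi_j$ be the sum of $|b_j'|^\Th$ over $\zeta_w+2\pi\Z$ modulo $2\pi N_j$. Cauchy's estimate and \eqref{green} give $\Xi_{j_1}\preceq N_{j_1}x^{-\Th}\preceq x^{1-\Th}$. Hence, by \eqref{poly},
$$\Xi_j\preceq x^{1-\Th}e^{\sigma(j-j_1)}\quad\text{for }j\ge j_1.$$

For $\xi=b_n(\zeta)\in B_n^{-1}(w)$, let $m\in[0,n-j_1]$ be the first time at which $Q^m(\xi)\notin\D(\beta,\delta)$, if there is one. The disk $\D(Q^m(\xi),\delta')$ misses $\cO$ and $\gamma_{n-m}$. So its univalent pullback to $\xi$ misses $\gamma_n$. Cauchy's estimate gives $|\tau'(\xi)|\preceq|(Q^m)'(\xi)|$, that is, $|\phi'(\zeta)|\preceq|b_{n-m}'(\zeta)|$. Since $m$ and $Q^m(\xi)$ determine $\xi$, these points contribute at most
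$$C\sum_{j=j_1}^n\Xi_j\preceq x^{1-\Th}e^{\sigma n}.$$
There are at most $N_{j_1}\preceq x$ points for which $m$ does not exist, and each contributes $O(x^{-\Th})$. This proves \eqref{goal}.

For the lower bound, fix a point $\xi_*\notin\cR$ in the basin of infinity of $Q$. Fix also a disk $V$ meeting $J(Q)$ with $\ov V\cap\ov\cR=\emptyset$. The point $\zeta_*\in\Omega_n$ over $\xi_*$ has $\im\zeta_*\asymp\ell_k$. So $|\phi'(\zeta_*)|\asymp1/\ell_k$ and $|b_n'(\zeta_*)|\preceq1/\ell_k$, which gives $|\tau'(\xi_*)|\succeq1$. Applying Koebe's theorem along a fixed path in $\C\setminus\ov\cR$, we get $|\tau'|\succeq1$ on $V$ for large $k$. For fixed $w$ we have $|b_n'(\zeta)|\asymp|(Q^n)'(\xi)|^{-1}$. The points $\xi\in V$ therefore contribute $\succeq e^{\sigma n}$, by \eqref{poly}. Proposition \ref{graft} is proved.\qed

\section{Proof of Theorem \ref{examples}}\label{s:proof2}

Let $F$ be given by Proposition \ref{graft} with
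$$\mu_k=4^{-k}\ \ (\alpha=1),\qquad\mu_k=2^{-k/\alpha}\ \ (1<\alpha<\infty),\qquad\mu_k=e^{-\sqrt k}\ \ (\alpha=\infty).$$
Let $u$ be a non-increasing function of $|z|$ that equals $x^{1-\Th}\log x$ for large $|z|=e^x$, and put
$$\kappa(s)=s+\sum_kk\mu_k\min(1,2^ks).$$

\subsection{The value of $\Th(F)$}
In $\cL_{\Th,F}u(w)$, the set $Z_0(w)$ contributes
$$O\big(x^{1-\Th}(\log x)^{1-\Th}\log\log x\big),$$
and $Z_k(w)$ contributes $O(x^{1-\Th}k\mu_k)$. So $u$ is a $\Th$--weight. An extra factor $\log|F'|_1$ multiplies the first bound by $\log x$ and the second by $2^k$. Since $\Th>1$, it follows that for large $w$
\begin{equation}\label{moment}
\sum_{F(z)=w}|F'(z)|_1^{-\Th}\min\big(1,s\log|F'(z)|_1\big)\,u(z)\preceq\kappa(s)\,u(w).
\end{equation}

Suppose that $u'$ is a $t$--weight with $t<\Th$. By Lemma \ref{weights}(1), for fixed $w$ the set $Z_k(w)$ contributes at least $c\,e^{c(\Th-t)2^k}2^{-Ck}$ to $\cL_{t,F}u'(w)$. This is absurd, so $\Th(F)\ge\Th$ by Lemma \ref{weights}(2).

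Take $G\in[F]$ from Proposition \ref{two} with $d(G)>\Th$. It has order $1/2$ and two singular values. Put $p(\la)=P(\la G,\Th)$, so that $p(1)>0$. For small $\la$ and $|w|\ge1$,
$$\cL_{\Th,\la G}u(w)=\cL_{\Th,G}u(w/\la)\le\tfrac12u(w/\la)\le\tfrac12u(w).$$
Hence $p(\la)<0$ for small $\la$, and $\Th(F)=\Th$.

\subsection{The transition point}
We apply Section \ref{s:operator} to the family $\la G$ near any $\la_1$ with $0<|\la_1|\le1$. We take $f=\la_1G$ and $t_0=\Th$. To include $t=\Th$, we first show that $\ph_\la-\ph_{\la_1}$ is bounded.

Let $V=\la\,\partial_\la\log h_\la$. Differentiating the conjugacy gives $V(f(z))=1+a(z)V(z)$ with $|a|=e^{\ph_\la}$. At periodic points this yields $|V|\le\sum_{n\ge1}e^{-\ph_{\la,n}}\le C$, by Lemma \ref{potential}(1). Periodic points are dense, so $\dist_1(h_\la z,z)\preceq|\la-\la_1|$ on $J$. Let $\psi$ be the branch of $f^{-1}$ sending $w=f(z)$ to $z$. Then
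$$e^{-\ph_\la(z)}=|\psi'(\la_1h_\la(w)/\la)|_1,$$
and the boundedness follows from \eqref{koebe}.

By Lemma \ref{potential}(3), condition \eqref{dominate} now holds for complexified $\la$ near $\la_1$ and $t=\Th+s$, with $s$ small and $\re s\ge0$. The estimate \eqref{moment} passes to $f$ by affine invariance, and to all $w\in J$ by bounded distortion. The factor $e^{-s\ph_\la}-1$ is $O(\min(1,|s\ph_\la|))$, and its H\"older constant along paired preimages is $O(|s|)$. Therefore
\begin{equation}\label{continuity}
\|\cM_{\la,\Th+s}-\cM_{\la,\Th}\|\preceq\kappa(|s|).
\end{equation}
By Proposition \ref{spectral} and the remark following it, $p$ is real analytic and $P(\la G,t)$ is continuous for $t\ge\Th$. In particular, $d(\la G)>\Th$ exactly when $p(\la)>0$.

Locally, $p$ is the limit of the functions $\frac1n\log\cM^n_{\la,\Th}u(w)$. They are subharmonic in $\la$ and uniformly bounded above, so $p$ is subharmonic. Let $\la_0$ be a zero of $p$ of smallest modulus. Then $0<|\la_0|<1$, and $p<0$ on $0<|\la|<|\la_0|$. Multiplying $G$ by a unimodular constant, we may assume $\la_0>0$. By Hopf's lemma, the derivative of $p$ along the real axis is positive at $\la_0$. Thus $d(\la)=d(\la G)$ equals $\Th$ on $(0,\la_0]$ and exceeds $\Th$ just to the right of $\la_0$. There it is analytic, by Corollary \ref{analytic}.

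From now on $\la_1=\la_0$, and we complexify only the real variable $\la$. The function $q(\la,s)=P(\la G,\Th+s)$ extends to complex $(\la,s)$ near $(\la_0,0)$ with $\re s\ge0$. The extension is continuous, holomorphic in $\la$, and jointly holomorphic for $\re s>0$. Since $\partial_\la q(\la_0,0)>0$, the equation $q=0$ has a unique local solution $\la(s)$. It is continuous, and holomorphic for $\re s>0$. For small real $s\ge0$ it is real and increasing, and
\begin{equation}\label{inverse}
d(\la(s))=\Th+s,\qquad\la(s)-\la_0\asymp\omega(s):=-q(\la_0,s).
\end{equation}

\subsection{The order of the transition}
By \eqref{slope} and \eqref{continuity},
\begin{equation}\label{upper}
s\preceq\omega(s)\preceq\kappa(s).
\end{equation}
We claim that, for small $s$,
\begin{equation}\label{lower}
\omega(s)\ge c\,k^{-C}\mu_k-Cs\quad\text{when }2^{-k}\le s<2^{1-k}.
\end{equation}

Write $\cM_s=\cM_{\la_0,\Th+s}$. Let $\eta=\cM_0\eta$ be the positive eigenfunction. Let $\nu_s$ be the positive eigenfunctional of $\cM_s$ with $\nu_s(\eta)=1$. Up to a constant factor, $\eta$ is the restriction to $J$ of
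$$u'=\liminf_{\zeta\downarrow1}\,(\zeta-1)\sum_n\zeta^{-n-1}\cL^n_{\Th,f}\be_\Th.$$
This function is a weight by bounded distortion, and $\cL_{\Th,f}u'\le u'$ by Fatou's lemma. Lemma \ref{weights}(1) gives $u'(z)\succeq(\log|z|)^{-C}$. Insert this bound into $u'\succeq\cL_{\Th,F}u'$ and keep only the points $z_j$ with $|j|\le x$. We get
$$u'(w)\succeq x^{1-\Th}(\log x)^{-C}.$$

Since $\eta=o(u)$, there is a compactly supported Lipschitz function $0\le\chi\le1$ with $\nu_0(\chi\eta)>1/2$. By \eqref{continuity}, also $\nu_s(\chi\eta)>1/2$ for small $s$. Let $w\in J$ be in the support of $\chi$. By bounded distortion, the $f$--preimages of $w$ are paired with the $F$--preimages of one fixed large point. On those paired with $Z_k$ we have $1-|f'|_1^{-s}\succeq1$ and $\eta\succeq2^{k(1-\Th)}k^{-C}$. At all points of $J$ we have $1-|f'|_1^{-s}\ge-Cs$. Proposition \ref{graft}(3) thus gives
$$\cM_0\eta-\cM_s\eta\ge c\,k^{-C}\mu_k\,\chi\eta-Cs\,\eta\quad\text{on }J.$$
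Applying $\nu_s$ to the left side gives $1-e^{-\omega(s)}\le\omega(s)$. This proves \eqref{lower}.

If $\alpha=1$, then $\omega(s)\asymp s$ by \eqref{upper}. So $d(\la)-\Th\asymp\la-\la_0$ to the right of $\la_0$, and $d$ is not differentiable at $\la_0$. If $1<\alpha<\infty$, then \eqref{upper} and \eqref{lower} give $\omega(s)=s^{1/\alpha+o(1)}$. If $\alpha=\infty$, they give
$$\log\omega(s)\sim-\sqrt{\log_2(1/s)}.$$
In each case \eqref{inverse} yields the limit stated in the theorem.

It remains to prove smoothness when $\alpha=\infty$. Fix a small $\ep>0$ and put $s'=s^{1-\ep}$. Then $\omega(s)=o(\omega(s'))$, so for small $s$
$$q(\la(s),s')\le-\omega(s')+C\omega(s)\le-\omega(s')/2.$$
By convexity of the pressure, $-\partial_sq(\la(s),s)\ge\omega(s')/(2s')$. Hence $s\la'(s)\ge s^{2\ep}$ for small $s$. The function $\la(\cdot)$ is holomorphic and uniformly bounded on $\D(s,s)$. By Landau's theorem, its local inverse $d-\Th$ extends to a disk of radius $cs^{4\ep}$ about $\la(s)$, with values in $\D(s,s)$. Cauchy's estimate gives
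$$|d^{(j)}(\la(s))|\le C_j\,s^{1-4j\ep}\qquad(j\ge1).$$
As $\ep$ is arbitrary, every derivative of $d$ tends to $0$ as $\la\downarrow\la_0$. So $d$ is $C^\infty$ at $\la_0$.

To finish, replace $G$ by $\la_2G$ with $\la_2$ slightly larger than $\la_0$.\qed

\section{Appendix}

We prove Lemma \ref{exponential}. Choose an integer $p\ge2$ with $t(1+1/p)<2$, and put $\rho_0=e^{2\pi i/p}$. The map $E_{\rho_0}$ has only one singular value, so its parabolic point $0$ has exactly $p$ attracting petals. Remove the non-resonant terms of $E_\rho$ up to order $2p$. This gives a local coordinate $\xi$, holomorphic in $\rho$ near $\rho_0$, in which the local inverse $g$ of $E_\rho^p$ is
$$g(\xi)=\rho^{-p}\xi\big(1+b(\rho)\xi^p+O(\xi^{2p})\big),\qquad b(\rho_0)\ne0.$$
Put $\sigma=\rho^{p^2}$ and $W=-1/(\sigma pb(\rho)\xi^p)$. Then
\begin{equation}\label{normal}
W\circ g=\sigma W+1+O(W^{-1}),\qquad\frac{d(W\circ g)}{dW}=\sigma+O(W^{-2}).
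\end{equation}
These estimates hold uniformly for $|W|\ge R_0$. We take $R_0\ge1$ so large that both errors are at most $1/10$.

The Julia set of $E_{\rho_0}$ accumulates at $0$. Near $0$ it avoids the region $|\arg W|\ge\pi/4$, which lies in the parabolic basin. The iterated preimages of $0$ are dense in the Julia set, so one of them, $z_*$, has $\re W>2R_0$. Let $D$ be a closed disk about $z_*$, so small that $W(D)$ has diameter less than $1/4$ for all $\rho$ near $\rho_0$. There are no critical points. So for these $\rho$ there is an inverse branch $\psi$ of a fixed iterate of $E_\rho$ that maps a fixed neighborhood $U$ of $0$ into $\Int D$, with $|\psi'|\succeq1$.

Let $L$ be large and $H=(\log L)^2$. Choose $\rho$ near $\rho_0$ with
$$\sigma=(1-H/L^2)e^{i/L}.$$
Then $|\rho|<1$, and $W_*=1/(1-\sigma)$ satisfies $|W_*|\sim L$. For $z\in D$ put $W_n=W(g^n(z))$. We show by induction that $R_0\le|W_n|\le3L$ for $n\le L^2/H$, and that
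\begin{equation}\label{spiral}
|W_n|\ge\frac{nH}{4L}\quad\text{for }\frac L{50}\le n\le\frac{L^2}H.
\end{equation}

As long as $R_0\le|W_j|\le3L$, the step $W_{j+1}-W_j$ has length at most $5$. If moreover $|W_j|\le L/4$, its real part is at least $1/2$. In particular $\re W_n\ge\re W_0+n/2$ for $n\le L/50$. In a block of $\lfloor L/50\rfloor$ consecutive indices, either all $|W_j|\ge L/8$ or all $|W_j|\le L/4$. In the second case the real parts are $\frac12$--separated. In both cases, the sums over the block satisfy
\begin{equation}\label{block}
\sum|W_j|^{-1}\preceq\log L,\qquad\sum|W_j|^{-2}\preceq1/\min|W_j|.
\end{equation}
For $L/50\le n\le L^2/H$ we have $|\sigma|^n\le1-nH/(2L^2)$. So \eqref{normal} and \eqref{block} give
$$|W_n-W_*|\le|\sigma|^n|W_0-W_*|+C\,\frac nL\log L\le|W_*|-\frac{nH}{4L}.$$
This completes the induction.

By \eqref{spiral} and \eqref{block},
$$\sum_{j\le L^2/H}|W_j|^{-2}\preceq1+\sum_{1\le i\le L}\frac1{iH}\preceq1.$$
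Also $|\sigma|^n\succeq1$ for $n\le L^2/H$. Thus $|dW_n/dW_0|\succeq1$ by \eqref{normal}. Since $|W_n|\le3L$, we obtain
$$|(g^n)'|\succeq L^{-1-1/p}\quad\text{on }D.$$

The estimates above show that $g^j(D)\cap D=\emptyset$ for $1\le j\le L^2/H$. As $g$ is injective, the sets $g^n(D)$ with $L\le n\le L^2/H$ are disjoint. By \eqref{spiral} they lie in $U$ for large $L$. The branches $\psi\circ g^n$ therefore map $D$ onto disjoint subsets of $\Int D$, and
$$\sum_n\min_D|(\psi\circ g^n)'|^t\succeq\frac{L^{2-t(1+1/p)}}{(\log L)^2}.$$
The right side tends to infinity with $L$.\qed

\end{document}
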